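\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathcal{F}_{\ell_\infty}}
\DeclareMathOperator{\sg}{sg}

\begin{document}

\title{A short proof of the fixed-point spectrum theorem\\ for affine isometric actions on $\ell_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lavy and Olivier proved that the exponents $p\geq1$ for which a locally compact second countable group has the fixed-point property on $\ell_p$ form either the empty set or an interval starting at $1$, from which the point $2$ may be missing. We give an elementary proof, valid for every topological group. It rests on the observation that, for $r=1+p-p/q$, the Mazur map $M_{p,q}$ sends a vector of least $\ell_r$-norm modulo a subspace to a vector of least $\ell_q$-norm modulo the same subspace.
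\end{abstract}

\section{Introduction}

A topological group $G$ has property $(F_{\ell_p})$ if each of its continuous actions on $\ell_p$ by affine isometries fixes a point. Fixed-point properties of this kind were studied systematically by Bader, Furman, Gelander and Monod \cite{BFGM}, as Banach space variants of Kazhdan's property $(T)$. We are concerned with their dependence on $p$. Throughout, $\ell_p=\ell_p(X)$ for a countably infinite set $X$, over the field $\K=\mathbb{C}$ or $\mathbb{R}$.

\begin{df}
The \emph{fixed-point spectrum} $\F(G)$ is the set of $p\in[1,\infty[$ for which $G$ has property $(F_{\ell_p})$.
\end{df}

For locally compact second countable groups, the following statement is the main theorem of Lavy and Olivier \cite[Theorem 2]{LO}.

\begin{thm}\label{thm-main}
For any topological group $G$, the set $\F(G)$ is one of the following:
\begin{itemize}
\item[-] the empty set;
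\item[-] $[1,p_c[$, with $1<p_c\leq\infty$;
\item[-] $[1,p_c]$, with $1\leq p_c<\infty$;
\item[-] $[1,p_c[\,\setminus\{2\}$, with $2<p_c\leq\infty$;
\item[-] $[1,p_c]\setminus\{2\}$, with $2<p_c<\infty$.
\end{itemize}
\end{thm}

The proofs we know of, including the one below, begin in the same way, which goes back to \cite{LO} and to independent work of Czuro\'n \cite{C} on countable groups and real $\ell_p$. Suppose that $G$ has $(F_{\ell_q})$ and let $p<q$, $p\neq2$. An action on $\ell_p$ then has a fixed point $x$ in the larger space $\ell_q$, and the Mazur map turns $x$ into a new cocycle, to which $(F_{\ell_q})$ applies again. This disposes of the infinite orbits of $G$ in $X$. The difficulty lies in the finite orbits, where $x$ is determined only up to invariant vectors.

On the finite orbits, \cite{C} uses expander graphs and Poincar\'e inequalities. The proof in \cite{LO} uses compact generation, Guichardet's argument and the transfer of a spectral gap between exponents; it reaches $p=1$ by a separate limiting argument, which relies on the fixed-point theorem for $L_1$.

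The closest earlier work is that of Marrakchi and de la Salle, who solved the corresponding problem for $L_p$-spaces. Their result on formal coboundaries \cite[Theorem 5.4]{MS}, which holds on general measure spaces, implies Proposition \ref{prp-main} below, and hence Theorem \ref{thm-main}, without any spectral gap. They first reduce to a representation without phases and subtract from $x$ its mean on each finite orbit. The Mazur map destroys this normalization, so they need a quantitative lemma, derived from the uniform continuity of the inverse Mazur map, to show that the image of $x$ stays far from the constants \cite[Lemma 5.1]{MS}.

Our contribution is to remove these steps. On each finite orbit we take the fixed point of least $\ell_r$-norm, where $r=1+p-p/q$. Its image under the Mazur map is then \emph{exactly} of least $\ell_q$-norm modulo invariant vectors, because the two minimization problems have the same first-order condition. No estimate on the inverse Mazur map is needed, and phases and the exponent $p=1$ require no separate treatment. The only result we quote is the description of the isometries of $\ell_p$. The idea of translating a function so that its Mazur image is centered is not ours: it is familiar from Matou\v{s}ek's extrapolation of Poincar\'e inequalities \cite{Ma} (see \cite[Lemma 4.4]{NS}) and from average distortion embeddings \cite[Section 5.2]{KNT}.

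Section 2 fixes notation and recalls the standard facts. Section 3 contains the proof of Theorem \ref{thm-main}.

\section{Isometric group actions on $\ell_p$}

\subsection{Orthogonal representations on $\ell_p$}

By the theorem of Banach and Lamperti \cite{Ba,La}, for $1\leq p<\infty$ and $p\neq2$, every bijective linear isometry of $\ell_p$ has the form
\begin{equation}\label{eq-BL}
Uf(i)=\theta(i)f(\varphi(i)),
\end{equation}
where $\varphi$ is a permutation of $X$ and $\theta:X\to\K$ has modulus one. Formula \eqref{eq-BL} makes sense for every function $f\in\K^X$, and it defines an isometry of every $\ell_q$.

As in \cite{LO}, a \emph{(BL) representation} is a homomorphism $\pi$ from $G$ to the group of maps \eqref{eq-BL} such that $g\mapsto\pi(g)f\in\ell_p$ is continuous for every $f\in\ell_p$. This condition does not depend on $p\in[1,\infty[$. Indeed, by density it suffices to test it on the basis vectors $\delta_i$, and $\pi(g)\delta_i-\pi(h)\delta_i$ has at most two non-zero coordinates. We let $\pi$ act on all of $\K^X$, and write $\pi^p$ for its restriction to $\ell_p$.

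The permutations underlying the maps $\pi(g)$ form a group, whose orbits in $X$ we call the \emph{orbits} of $\pi$. The representation acts separately on $\K^A$ for each orbit $A$. If $w\in\K^X$ is $\pi(G)$-invariant, then $|w|$ is constant on each orbit.

\subsection{The Mazur map}

Put $\sg(z)=z/|z|$ for $z\neq0$, and $\sg(0)=0$. For $1\leq p<q<\infty$, the Mazur map $M=M_{p,q}$ is defined on scalars by
$$M(z)=\sg(z)|z|^{p/q},$$
and on functions coordinate by coordinate. It satisfies $|Mf|^q=|f|^p$. It is multiplicative and fixes the scalars of modulus one, so it commutes with the maps \eqref{eq-BL}. We need one classical estimate:
\begin{equation}\label{eq-Mazur}
\|Mf-Mf'\|_q\leq4\,\|f-f'\|_p^{p/q}\qquad\text{for all }f,f'\in\K^X.
\end{equation}
To check it, let $|z|\leq1$. Then $|M(z)-z|=|z|^{p/q}-|z|\leq1-|z|\leq|1-z|$, whence
$$|1-M(z)|\leq2|1-z|\leq4|1-z|^{p/q}.$$
By multiplicativity, $|M(a)-M(a')|\leq4|a-a'|^{p/q}$ for all scalars $a,a'$. Taking $q$-th powers and summing over $X$ gives \eqref{eq-Mazur}.

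\subsection{Affine isometric actions on $\ell_p$}

A continuous action by affine isometries on $\ell_p$ is of the form $f\mapsto\pi(g)f+b(g)$. Here $\pi$ is a strongly continuous representation by linear isometries, and $b:G\to\ell_p$ is a \emph{cocycle}, that is, a continuous map with $b(gh)=b(g)+\pi(g)b(h)$. Conversely, every such pair $(\pi,b)$ defines an action. A vector $x\in\ell_p$ is fixed exactly when $b(g)=x-\pi(g)x$ for all $g$, and $b$ is then called a \emph{coboundary}. For a (BL) representation $\pi$, we write $H^1(G,\pi^p)=\{0\}$ if every cocycle for $\pi^p$ is a coboundary.

\section{The fixed-point spectrum for actions on $\ell_p$}

We deduce Theorem \ref{thm-main} from a statement about a single representation.

\begin{prp}\label{prp-main}
Let $\pi$ be a (BL) representation of a topological group $G$, and let $1\leq p<q<\infty$. If $H^1(G,\pi^q)=\{0\}$, then $H^1(G,\pi^p)=\{0\}$.
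\end{prp}

The finite orbits are handled by the following lemma, in which $M=M_{p,q}$.

\begin{lem}\label{lem-min}
Let $A$ be a finite set and $W$ a linear subspace of $\K^A$. Every coset of $W$ contains a vector $x$ such that
$$\|Mx\|_q\leq\|Mx+w\|_q\qquad\text{for all }w\in W.$$
\end{lem}

\begin{proof}
Let $r=1+p(q-1)/q>1$, and let $x$ be a vector of least $\ell_r$-norm in the coset. Put $u=Mx$, so that $\sg(u)|u|^{q-1}=\sg(x)|x|^{r-1}$. For $w\in W$ and real $t$, differentiation gives
\begin{align*}
\frac1q\,\frac{d}{dt}\Big|_{t=0}\|u+tw\|_q^q
&=\operatorname{Re}\sum_A\sg(u)|u|^{q-1}\,\overline{w}\\
&=\operatorname{Re}\sum_A\sg(x)|x|^{r-1}\,\overline{w}
=\frac1r\,\frac{d}{dt}\Big|_{t=0}\|x+tw\|_r^r=0.
\end{align*}
The function $t\mapsto\|u+tw\|_q^q$ is convex, so it attains its minimum at $t=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp-main}]
Let $b$ be a cocycle for $\pi^p$. The inclusion $\ell_p\subset\ell_q$ is continuous, so there is $x_0\in\ell_q$ with $b(g)=x_0-\pi(g)x_0$ for all $g$.

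Define $x\in\K^X$ orbit by orbit. On an infinite orbit, let $x=x_0$. On a finite orbit $A$, let $W_A\subset\K^A$ be the space of invariant functions, and choose $x|_A\in x_0|_A+W_A$ as in Lemma \ref{lem-min}. The function $x-x_0$ is invariant, so we still have
$$b(g)=x-\pi(g)x\qquad\text{for all }g\in G.$$
It remains to show that $x\in\ell_p$.

Put $u=Mx$ and $c(g)=u-\pi(g)u$. Since $M$ commutes with $\pi$, estimate \eqref{eq-Mazur} gives
$$\|c(g)-c(h)\|_q=\|M(\pi(h)x)-M(\pi(g)x)\|_q\leq4\,\|b(g)-b(h)\|_p^{p/q}.$$
As $c(e)=0$, the map $c$ takes values in $\ell_q$ and is continuous. It is therefore a cocycle for $\pi^q$, and $c(g)=y-\pi(g)y$ for some $y\in\ell_q$. In other words, $y=u+w$ with $w\in\K^X$ invariant. We claim that
\begin{equation}\label{eq-orbit}
\sum_A|u|^q\leq\sum_A|y|^q\qquad\text{for every orbit }A.
\end{equation}
If $A$ is finite, this holds by the choice of $x|_A$, since $w|_A\in W_A$. If $A$ is infinite, then $w=y-Mx_0$ on $A$, and this function tends to $0$ at infinity because $y$ and $x_0$ lie in $\ell_q$. But $|w|$ is constant on $A$, so $w=0$ and $u=y$ there.

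Summing \eqref{eq-orbit} over all orbits, we obtain $\|x\|_p^p=\|u\|_q^q\leq\|y\|_q^q<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $q\in\F(G)$, and let $1\leq p<q$ with $p\neq2$. By the Banach--Lamperti theorem, the linear part of any affine isometric action on $\ell_p$ is $\pi^p$ for some (BL) representation $\pi$. We have $H^1(G,\pi^q)=\{0\}$, so the action has a fixed point by Proposition \ref{prp-main}. Thus $p\in\F(G)$.

Now suppose that $\F(G)$ is not empty, and let $p_c$ be its supremum. Put $J=[1,p_c]$ if $p_c\in\F(G)$. Otherwise $p_c>1$, and we put $J=[1,p_c[$. We have just shown that
$$J\setminus\{2\}\subset\F(G)\subset J.$$
If $\F(G)=J$, we are in the second or third case of the theorem. If not, then $\F(G)=J\setminus\{2\}$ and $2\in J$. Since $p_c$ belongs to $J$ only when it belongs to $\F(G)$, this forces $p_c>2$, and we are in the fourth or fifth case.
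\end{proof}

\begin{rem}
Proposition \ref{prp-main} allows $p=2$. Hence, for every (BL) representation $\pi$, the set $\{p\geq1 : H^1(G,\pi^p)=\{0\}\}$ is empty or an interval containing $1$. This is stated for positive representations in \cite[Section 4.1]{LO}; the general case also follows from \cite[Theorem 5.4]{MS}. The exponent $2$ is exceptional in Theorem \ref{thm-main} only because $\ell_2$ has isometries that are not of the form \eqref{eq-BL}.
\end{rem}

\end{document}
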